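\documentclass[10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\eps}{\varepsilon}

\title{A short proof that the Erd\H{o}s--Hajnal property implies virality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buci\'c, Fox and Pham used the container method to show that the Erd\H{o}s--Hajnal conjecture is equivalent, graph by graph, to the polynomial R\"odl and Nikiforov conjectures. We give a simpler proof with the same quantitative bounds. The required sparse or dense set is found in a single step, as a set that maximizes the independence polynomial divided by a power of the (shifted) size of the set. The same choice works for hypergraphs, tournaments, ordered graphs and edge-colorings.
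\end{abstract}

\section{Introduction}

Cliques and independent sets are together called \emph{homogeneous sets}, and $\hom(G)$ is the maximum size of one in the graph $G$. We call $G$ \emph{$H$-free} when none of its induced subgraphs is isomorphic to $H$. Erd\H{o}s and Hajnal \cite{EH} predicted that this restriction forces $\hom(G)$ to be polynomially large.

\begin{conj}\label{conj:EH}
Each graph $H$ admits a constant $c>0$ such that $\hom(G)\ge |G|^{c}$ whenever $G$ is $H$-free.
\end{conj}

When this holds for $H$, we say that $H$ has the \emph{Erd\H{o}s--Hajnal property} with constant $c$. The conjecture is open. See \cite{BNSS} for the best general bound, and \cite{HZZ,Nguyen} for the recent solution for paths.

One can also look for much larger sets that are only nearly homogeneous. A vertex set $U$ is \emph{$\eps$-homogeneous} if $G[U]$ or its complement has edge density at most $\eps$. R\"odl \cite{Rodl} found such sets of linear size in $H$-free graphs, and Nikiforov \cite{Nik} found them in graphs with few induced copies of $H$. Polynomial bounds in these two theorems were conjectured by Fox and Sudakov \cite{FS} and by Fox, Nguyen, Scott and Seymour \cite{FNSS}, respectively.

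\begin{conj}\label{conj:R}
Each graph $H$ admits a constant $A>0$ such that, for all $0<\eps\le 1/2$, every $H$-free graph $G$ has an $\eps$-homogeneous set of size at least $\eps^{A}|G|$.
\end{conj}

\begin{conj}\label{conj:N}
Each graph $H$ admits constants $A,A'>0$ such that, for all $0<\eps\le 1/2$, every graph $G$ with at most $\eps^{A'}|G|^{|H|}$ induced copies of $H$ has an $\eps$-homogeneous set of size at least $\eps^{A}|G|$.
\end{conj}

We say that $H$ has the \emph{polynomial R\"odl property} if Conjecture~\ref{conj:R} holds for it, and that $H$ is \emph{viral} if Conjecture~\ref{conj:N} does. Following special cases such as those in \cite{FNSS,GS}, Buci\'c, Fox and Pham \cite{BFP} proved that the three properties coincide. Their theorem is now a standard tool. For instance, it is used in the inductive step of \cite{Nguyen}.

\begin{thm}[\cite{BFP}]\label{thm:main}
Every graph with the Erd\H{o}s--Hajnal property is viral. Consequently, the Erd\H{o}s--Hajnal property, the polynomial R\"odl property and virality are equivalent.
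\end{thm}

The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main} and of its quantitative form. Call $U$ \emph{$\eps$-restricted} if $G[U]$ or its complement has maximum degree at most $\eps(|U|-1)$. Such a set is in particular $\eps$-homogeneous.

\begin{thm}[\cite{BFP}]\label{thm:quant}
Suppose that $H$ has $h\ge2$ vertices and has the Erd\H{o}s--Hajnal property with constant $c$. There is $C=C(c)$ such that the following holds for $0<\eps\le1/2$ and $k=\lceil C\eps^{-1}\log^2(1/\eps)\rceil$. Every $n$-vertex graph with at most $(16k^{1/c})^{1-h}n^h$ induced copies of $H$ has an $\eps$-restricted set of size at least $k^{1-1/c}n/16$.
\end{thm}

The two bounds are $\eps^{(h-1)/c+o(1)}n^h$ and $\eps^{1/c-1+o(1)}n$, as in \cite[Theorem 5]{BFP}. The factor $\log^2(1/\eps)$ is the best one stated there.

The proof in \cite{BFP}, the only one we are aware of, estimates the number of homogeneous $k$-sets twice. A lower bound comes from sampling, Markov's inequality and double counting. An upper bound, valid when there is no large restricted set, comes from a Kleitman--Winston container lemma \cite{KW,KLRS}, proved by induction. The two bounds are then shown to conflict by estimating binomial coefficients.

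We keep from \cite{BFP} the plan of sampling to obtain many homogeneous $k$-sets, but get them from a single expectation, using the deletion method of Erd\H{o}s \cite{Erdos}. The main change is in what follows. Instead of bounding the number of independent sets from above, we define the sparse set directly: it is any $U$ that maximizes
\[
\frac{1}{(1+\lambda|U|)^{a}}\sum_{I\subseteq U\text{ independent}}\lambda^{|I|}
\]
for suitable $\lambda$ and $a$. Comparing $U$ with the whole vertex set shows that it is large. Comparing it with two of its subsets bounds the degree of any given vertex. No containers, induction or binomial estimates are needed. For hypergraphs, the same set replaces the container algorithm of \cite[Lemma 18]{BFP}.

The ingredients have precedents. Maximizing a count divided by a power of the order is a familiar way to control degrees, as in Tomon's $\alpha$-maximal graphs \cite{Tomon}. The weights $\lambda^{|I|}$ are those of the hard-core model, which Campos and Samotij \cite{CS} used to drive a container algorithm. Identity \eqref{eq:split} below is the usual recurrence for the independence polynomial, and the same case distinction underlies the induction in \cite[Lemma 12]{BFP}.

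\medskip
\noindent\textbf{Organization and Notation.} Section~\ref{sec:proofs} proves Theorems~\ref{thm:main} and~\ref{thm:quant}, using no outside result except Tur\'an's theorem for the easy converse. Section~\ref{sec:ext} treats other structures and is not needed for these theorems. We write $|G|$ for the number of vertices of $G$, and identify an induced copy of $H$ with its vertex set. Logarithms are natural unless a base is shown.

\section{Proofs}\label{sec:proofs}

The first lemma turns many independent sets into one large sparse set. In contrapositive form it is a bound of Kleitman--Winston type, so what is new is its proof. The idea is that a vertex stays in the maximizer only if it lies in a fair share of the independent sets. Those sets avoid its neighbors, so if it had many neighbors, discarding them would increase the ratio.

\begin{lem}\label{lem:sparse}
Let $G$ be an $n$-vertex graph with at least $p^{-k}$ independent sets of size $k$, where $p>0$. If $0<\eps<1$ and $\eps(k-1)\ge\log^2(1+8pn)$, then there is a set $U$ of at least $k/(8p)$ vertices such that $G[U]$ has maximum degree at most $\eps(|U|-1)$.
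\end{lem}

\begin{proof}
Put $\lambda=8p$, $L=\log(1+\lambda n)$ and $a=k/L$. Note that $a\ge1$, since $k\ge\max\{1,L^2\}$. For $W\subseteq V(G)$, let $Z(W)$ be the sum of $\lambda^{|I|}$ over all independent sets $I\subseteq W$, including the empty set. Choose $U\subseteq V(G)$ to maximize
\[
\frac{Z(U)}{(1+\lambda|U|)^a}.
\]

The ratio for $V(G)$ is at least $8^k/e^k\ge e^k$. Hence $e^k\le Z(U)\le(1+\lambda)^{|U|}\le e^{\lambda|U|}$, so $\lambda|U|\ge k$. This is the required bound on $|U|$.

Write $x=1+\lambda|U|$. By the choice of $U$,
\begin{equation}\label{eq:max}
Z(U\setminus B)\le\Big(1-\frac{\lambda|B|}{x}\Big)^{a}Z(U)\qquad\text{for all }B\subseteq U.
\end{equation}
Fix $v\in U$, and let $D$ consist of $v$ and its neighbors in $U$. An independent set either avoids $v$ or meets $D$ exactly in $v$, so
\begin{equation}\label{eq:split}
Z(U)=Z(U\setminus\{v\})+\lambda Z(U\setminus D).
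\end{equation}
Applying \eqref{eq:max} to both terms and using $a\ge 1$, we get
\[
1\le 1-\frac{\lambda}{x}+\lambda e^{-a\lambda|D|/x},\qquad\text{that is,}\qquad e^{a\lambda|D|/x}\le x.
\]
Since $x\le e^L$ and $1/\lambda\le|U|/k$, it follows that
\[
|D|\le\frac{Lx}{a\lambda}=\frac{L^2}{k}\Big(|U|+\frac1\lambda\Big)\le\frac{L^2}{k-1}|U|\le\eps|U|.
\]
So $v$ has at most $\eps|U|-1\le\eps(|U|-1)$ neighbors in $U$.
\end{proof}

We now prove a version of Theorem~\ref{thm:quant} that accepts any Ramsey bound for $H$-free graphs. The case to keep in mind is $t=k^{1/c}$.

\begin{thm}\label{thm:general}
Let $k$ be a positive integer, and let $t\ge3$ and $0<\eps<1$ satisfy $\eps(k-1)\ge\log^2(17t)$. Let $H$ be a graph on $h\ge2$ vertices such that
\begin{equation}\label{eq:ramsey}
\hom(F)\ge\min\{k,\,k|F|/t\}\qquad\text{for every $H$-free graph }F.
\end{equation}
Then every $n$-vertex graph $G$ with at most $n^h/(16t)^{h-1}$ induced copies of $H$ has an $\eps$-restricted set of size at least $kn/(16t)$.
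\end{thm}

\begin{proof}
If $n\le2t$, then $G$ has at most $n/8$ induced copies of $H$. Deleting a vertex from each leaves an $H$-free graph on at least $n/2$ vertices, and \eqref{eq:ramsey} gives a homogeneous set of size at least $kn/(2t)$.

Now let $n>2t$, and let $M$ be the number of homogeneous $k$-sets in $G$. Keep each vertex independently with probability $p=2t/n$. Then delete a vertex from every surviving induced copy of $H$ and from every surviving homogeneous $k$-set. By \eqref{eq:ramsey}, fewer than $t$ vertices remain. Taking expectations gives
\[
2t=pn\le t+\frac{(pn)^h}{(16t)^{h-1}}+p^kM\le t+\frac t4+p^kM.
\]
Thus $p^kM\ge3t/4>2$, so $G$ or its complement has at least $p^{-k}$ independent sets of size $k$. Since $1+8pn\le17t$, Lemma~\ref{lem:sparse} gives an $\eps$-restricted set of size at least $k/(8p)=kn/(16t)$.
\end{proof}

It only remains to substitute the parameters.

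\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Some two-vertex graph is $H$-free, so $c\le1$. Choose $C$ so that $C-2\ge c^{-2}(2+\log_2(34C))^2$, and put $t=k^{1/c}\ge3$. Condition \eqref{eq:ramsey} holds, because $m^c\ge k$ for $m\ge t$ and $m^c\ge mt^{c-1}=km/t$ for $m\le t$. Also $k\le2C\eps^{-2}$ and $\eps\le 1/2$, so
\[
\log^2(17t)\le c^{-2}\log^2(34C\eps^{-2})\le(C-2)\log^2(1/\eps)\le\eps(k-1).
\]
Now apply Theorem~\ref{thm:general}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $h=|H|\ge2$, as otherwise all three properties hold vacuously. Suppose $H$ has the Erd\H{o}s--Hajnal property. In Theorem~\ref{thm:quant} we have $16k^{1/c}\le\eps^{-A}$ for some $A=A(c)$ and all $0<\eps\le1/2$. So $H$ is viral, with constants $A$ and $A'=(h-1)A$. Virality trivially implies the polynomial R\"odl property.

The last implication is well known. Suppose $H$ has the polynomial R\"odl property with constant $A$. Let $G$ be $H$-free with $n\ge2$ vertices, and put $\eps=n^{-1/(A+1)}$. If $\eps\le1/2$, then $G$ has an $\eps$-homogeneous set of size $m\ge\eps^An=1/\eps$, and Tur\'an's theorem gives $\hom(G)\ge m/(1+\eps m)\ge1/(2\eps)$. The bound $\hom(G)\ge 1/(2\eps)$ is trivial if $\eps>1/2$. As $\hom(G)\ge2$, we conclude that $\hom(G)^2\ge n^{1/(A+1)}$.
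\end{proof}

Theorem~\ref{thm:general} also contains \cite[Theorem 16]{BFP}, with the same constants. That result is the conclusion of Theorem~\ref{thm:general} for $\eps<1/100$, $k=200\lceil\eps^{-1}\log^4(1/\eps)\rceil$ and $t=k^{f(k)}$. There $f$ is non-decreasing, $2\le f(k)\le\log k$, and for every real $m\ge1$ each $H$-free graph $F$ with $|F|\ge m^{f(m)}$ has $\hom(F)\ge m$. For $1\le m\le k$ we have $m^{f(m)}\le mt/k$, which gives \eqref{eq:ramsey}. Moreover $\log k\le3.5\log(1/\eps)$, so
\[
\log^2(17t)\le(3+\log^2k)^2\le169\log^4(1/\eps)\le\eps(k-1).
\]

\section{Extensions: hereditary families, hypergraphs, tournaments, and colorings}\label{sec:ext}

The definition of $U$ makes sense in any hypergraph, where a set is independent if it contains no edge. The resulting set is again sparse.

\begin{lem}\label{lem:hyp}
Let $r\ge2$, and let $G$ be an $r$-uniform hypergraph on $n$ vertices with at least $p^{-k}$ independent sets of size $k$, where $p>0$. If $0<\eps<1$ and $\eps k\ge4r^2\log^2(1+8pn)$, then there is a set $U$ of at least $k/(8p)$ vertices such that $G[U]$ has maximum degree at most $\eps\binom{|U|-1}{r-1}$.
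\end{lem}

\begin{proof}
Define $\lambda,L,a,Z,U,x$ as in Lemma~\ref{lem:sparse}. Exactly as there, $a\ge1$, $\lambda|U|\ge k$, and \eqref{eq:max} holds. In particular $2\le x\le e^L$. We may assume that $|U|\ge r$.

Choose a random independent set $I\subseteq U$ with probability $\lambda^{|I|}/Z(U)$. Put $\theta=\lambda/x^2$, and call $J\subseteq U$ \emph{heavy} if $\Pr(J\subseteq I)\ge\theta^{|J|}$. Heavy sets are independent. Every singleton is heavy, since \eqref{eq:max} gives $\Pr(v\notin I)\le1-\lambda/x$.

Let $J$ be heavy, of size $j<r$, and let $B$ be the set of $w\in U\setminus J$ for which $J\cup\{w\}$ is not heavy. We have $|U|\theta=(x-1)/x^2\le1/2$, and so
\[
\frac{\theta^j}{2}\le\theta^j-|B|\theta^{j+1}\le\Pr(J\subseteq I,\ I\cap B=\emptyset)\le\frac{\lambda^jZ(U\setminus(B\cup J))}{Z(U)}\le\lambda^je^{-a\lambda(|B|+j)/x}.
\]
Here the second inequality is a union bound, the third holds because $I\setminus J$ is independent, and the fourth follows from \eqref{eq:max}. Therefore $e^{a\lambda(|B|+j)/x}\le2x^{2j}\le e^{2rL}$. Since $x\le2\lambda|U|$, this gives
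\[
|B|+j\le\frac{4rL^2}{k}|U|\le\frac{\eps}{r}|U|.
\]

Now start from any $v\in U$ and add $r-1$ further distinct vertices of $U$, one at a time and uniformly at random. If the current set is heavy, the next one fails to be heavy with probability $|B|/(|U|-j)\le(|B|+j)/|U|\le\eps/r$. So a uniformly random $r$-subset of $U$ containing $v$ is an edge with probability at most $\eps$.
\end{proof}

The deletion argument is equally insensitive to the underlying structure, so one statement covers the variants considered in \cite{BFP}.

\begin{thm}\label{thm:ext}
Let $G_1,\dots,G_q$ be $r$-uniform hypergraphs on a set $V$ of $n$ vertices, where $r\ge2$. Let $k$ be a positive integer, and let $t\ge2q$ and $0<\eps<1$ satisfy $\eps k\ge4r^2\log^2(17t)$. Let $\mathcal B$ be a family of subsets of $V$, each of size at least two, with
\[
\sum_{B\in\mathcal B}(16t/n)^{|B|}\le16t.
\]
Suppose that every $W\subseteq V$ containing no member of $\mathcal B$ has a subset of size at least $\min\{k,k|W|/t\}$ that is independent in some $G_i$. Then for some $i$ there is a set $U$ of size at least $kn/(16t)$ such that $G_i[U]$ has maximum degree at most $\eps\binom{|U|-1}{r-1}$.
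\end{thm}

\begin{proof}
If $n\le2t$, then $|\mathcal B|\le n^2/(16t)\le n/8$. Deleting a vertex from each member of $\mathcal B$ leaves at least $n/2$ vertices, so some $G_i$ has an independent set of size at least $kn/(2t)$.

Otherwise, keep each vertex independently with probability $p=2t/n$. The expected number of surviving members of $\mathcal B$ is at most $16t/8^2=t/4$. Let $M$ count the $k$-sets that are independent in some $G_i$. Deleting a vertex from each surviving set of either kind leaves fewer than $t$ vertices, so $p^kM\ge3t/4\ge q$. Hence Lemma~\ref{lem:hyp} applies to one of the $G_i$.
\end{proof}

Given an Erd\H{o}s--Hajnal constant $c$, we choose $k$ and $t=k^{1/c}$ as in the proof of Theorem~\ref{thm:quant}, with $C$ now depending also on $r$ and $q$.

\smallskip
\noindent\textbf{Hereditary families.} Suppose every member $F$ of a hereditary family has $\hom(F)\ge|F|^c$, and that $G$ can be turned into a member by changing at most $n^2/(16t)$ pairs. Let $\mathcal B$ be the set of these pairs, and let $G_1,G_2$ be $G$ and its complement. We get an $\eps$-restricted set of size at least $k^{1-1/c}n/16$. This is the nontrivial direction of \cite[Theorems 7 and 11]{BFP}.

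\smallskip
\noindent\textbf{Hypergraphs, ordered graphs and edge-colorings.} Let $\mathcal B$ consist of the induced copies of the forbidden structure. For hypergraphs and ordered graphs, take $G_1,G_2$ to be $G$ and its complement. For colorings of a complete graph, take the $G_i$ to be the color classes, so that a set is independent in some $G_i$ exactly when it misses a color. In each case the Erd\H{o}s--Hajnal property implies virality, with the bounds of Theorem~\ref{thm:quant}.

\smallskip
\noindent\textbf{Tournaments.} Let $\mathcal B$ consist of the copies of the forbidden tournament, and let $G_1$ be the $3$-uniform hypergraph of cyclic triangles. Its independent sets are the transitive subtournaments. We obtain a set $U$ of size at least $k^{1-1/c}n/16$ that spans at most $\eps|U|^3$ cyclic triangles. As in \cite{BFP}, we finish with a lemma of Fox and Sudakov \cite[Lemma 1.3]{FS2}: for an absolute constant $c_0>0$, reversing at most $\eta\binom m2$ edges makes an $m$-vertex tournament transitive whenever it has fewer than $c_0\eta^2m^3$ cyclic triangles. So $U$ becomes transitive after reversing an $O(\sqrt\eps)$ fraction of its edges.

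\section{Concluding Remarks}

Buci\'c, Fox and Pham asked whether the polylogarithmic factors in their bounds can be removed. We do not settle this, but the proof of Lemma~\ref{lem:sparse} shows where the two logarithms arise. One comes from the size bound, which needs $(1+\lambda n)^a\le e^{O(k)}$ and so limits $a$ to $O(k/L)$. The other comes from the degree bound, since \eqref{eq:max} only guarantees that each vertex of $U$ lies in a $\lambda/x$ share of the weighted independent sets.

\end{document}
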